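\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Regular partitions of gentle graphs by marking leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Ne\v set\v ril, Ossona de Mendez and Siebertz proved a regularity
lemma, with homogeneous pairs and explicit bounds, for embedded $m$-partite
cographs and for the classes they $2$-cover. We give a short proof, in which
the partition is read off from equally spaced leaves of the cotree. For an
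embedded $m$-partite cograph, the number of parts drops from
$128m2^{m^2}/\epsilon$ to $5m2^m/\epsilon$. The argument also applies to
bounded rankwidth. Finally, we give a short proof of the same authors'
theorem that weakly sparse set-defined classes are degenerate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Regularity with homogeneous pairs}
Szemer\'edi's Regularity Lemma \cite{Sz} divides a graph into boundedly many
parts, most pairs of which look random. In some restricted classes, most
pairs can even be made complete or empty. This is the case for semi-algebraic
graphs \cite{APPRS,FPS} and for graphs definable in distal structures
\cite{CS}. We measure the quality of such partitions as in \cite{JNOS}.

\begin{definition}
A pair $(A,B)$ of sets of vertices is \emph{homogeneous} if the pairs
$(u,v)\in A\times B$ with $u\neq v$ are all edges or are all non-edges.
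A vertex partition of an $n$-vertex graph is \emph{$\epsilon$-nice} if
\[
\sum_{(A,B)\text{ non-homogeneous}}|A|\,|B|<\epsilon n^2,
\]
where the sum is over ordered pairs of parts, including those with $A=B$.
\end{definition}

Every partition is $\epsilon$-nice when $\epsilon>1$, so we assume
$0<\epsilon\leq1$ throughout.

\subsection*{Cographs and $2$-covers}
Embedded $m$-partite cographs were introduced in \cite{JNOS} as an extension
of the $m$-partite cographs of \cite{Ganian}. The classes that they $2$-cover
include all classes with structurally bounded expansion and all classes with
bounded linear rankwidth (see \cite{JNOS}; both notions in the theorem below
are defined in Section~\ref{sec:back}). Our subject is the main regularity
lemma of that paper.

\begin{theorem}[Jiang, Ne\v set\v ril, Ossona de Mendez and Siebertz
{\cite[Section 7]{JNOS}}]\label{thm:JNOS}
Let $\Cc$ be $2$-covered, with magnitude $p\geq2$, by a class of embedded
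$m$-partite cographs.
\begin{enumerate}[\rm(i)]
\item Sufficiently large embedded $m$-partite cographs have $\epsilon$-nice
partitions with at most $128m2^{m^2}/\epsilon$ parts.
\item The graphs in $\Cc$ have $\epsilon$-nice partitions with at most
$p\bigl(128m2^{m^2}(p-1)/\epsilon\bigr)^{p-1}$ parts.
\item The graphs in $\Cc$ have equipartitions with at most
$2p\bigl(m2^{m^2+8}(p-1)\bigr)^{p-1}\epsilon^{-p}$ parts in which at most an
$\epsilon$-fraction of the pairs are non-homogeneous.
\end{enumerate}
\end{theorem}

\subsection*{Our results}
We prove all three statements from the definitions, with smaller bounds and
for graphs of every order.

The difficulty lies in (i), which is proved in Section~\ref{sec:cog}
(Theorem~\ref{thm:main}). We mark every $t$-th leaf of the cotree, where
$t=\lceil\epsilon n/2\rceil$. The branching of the marked leaves divides the
other leaves into fewer than $4/\epsilon$ sets. Each set is small, because it
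consists of two intervals without a mark. Its vertices have at most $m2^m$
different neighborhoods outside it, and sorting them by these neighborhoods
gives the partition.

Statements (ii) and (iii) follow (Corollary~\ref{cor:main}) from two routine
lemmas, which are proved in Section~\ref{sec:cov}. The same proof gives
partitions with at most $5\cdot4^r/\epsilon$ parts for graphs of rankwidth at
most $r$ (Corollary~\ref{cor:rw}).

Section~\ref{sec:set} is independent of the rest. There we use one random
coloring to reprove a second result of \cite{JNOS}, the characterization of
degenerate classes (Theorem~\ref{thm:deg}).

\part{Preliminaries and earlier proofs}

\section{Graph theoretic background}\label{sec:back}

Unless stated otherwise, graphs are finite, simple and non-empty. We write
$N(u)$ for the neighborhood of $u$ and $[m]$ for $\{1,\dots,m\}$. In an
\emph{equipartition}, the sizes of the parts differ by at most one.

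\subsection{Plane trees and cographs}
A rooted tree is \emph{plane} if the children of every node are linearly
ordered, and \emph{binary} if every internal node has exactly two children.
We denote by $x\wedge y$ the lowest common ancestor of $x$ and $y$, and by
$L(x)$ the set of leaves of the subtree rooted at $x$. The leaves of a plane
tree are ordered from left to right, and each $L(x)$ is an interval of this
order.

\begin{definition}[\cite{JNOS}]
Take a plane tree $T$, a coloring $\gamma$ of its leaves by $[m]$, and a
function $f_x\colon[m]\times[m]\to\{0,1\}$ for each internal node $x$. Join
two leaves $u<v$ when $f_{u\wedge v}(\gamma(u),\gamma(v))=1$. The resulting
graph is an \emph{embedded $m$-partite cograph} with \emph{cotree} $T$.
\end{definition}

We always take cotrees to be binary. To achieve this, suppress the nodes with
one child and, as long as some node $x$ has three or more children, insert a
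new node with function $f_x$ between $x$ and its first two children. These
operations change neither the order of the leaves nor the functions
$f_{u\wedge v}$, so the graph stays the same.

\subsection{Covers}
A class $\Cc$ is \emph{$2$-covered} by a class $\Dd$ \emph{with magnitude}
$p\geq2$ if the vertices of each $G\in\Cc$ can be divided into sets
$V_1,\dots,V_p$ so that $G[V_i\cup V_j]\in\Dd$ whenever $i\neq j$.

\section{Known approaches and borrowed ideas}

\subsection{Regularity}
The proof of Theorem~\ref{thm:JNOS} in \cite{JNOS} rests on a partition lemma
for weighted plane trees. It distinguishes five kinds of nodes and builds
three successive partitions of the tree, the last of which has three types of
parts. Lemma~\ref{lem:tree} below replaces this construction. We keep the
overall plan of \cite{JNOS}, which is to cut the tree and then refine the
pieces. We also keep one of its three types of parts, the difference of two
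nested subtrees.

Another route is due to Przybyszewski \cite{Prz}, who proved a regularity
lemma with homogeneous pairs for all classes of bounded twin-width. His proof
uses the Marcus--Tardos theorem and the distal regularity lemma, and bounds
the number of parts by $c(1/\epsilon)^c$ with $c$ depending on the class. It
covers more graphs, but does not give the linear bound in
Theorem~\ref{thm:JNOS}(i).

Two further ingredients of our proof are known in other settings. Cutting a
tree into few small pieces with at most two boundary nodes is a classical
algorithmic device \cite{Fre,GMT}, and doing so with equally spaced leaves and
their common ancestors is a technique from string indexing \cite{HSV}.
Sorting vertices by their neighborhoods across a cut is how Chudnovsky and
Oum \cite{CO} find one large homogeneous pair in a graph of bounded rankwidth.

\subsection{Degeneracy}
Theorem~\ref{thm:deg} is proved in \cite[Section 4]{JNOS} by a series of
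reductions of the defining formula, followed by K\"onig's theorem, Ramsey's
theorem and a bound on product dimension. It is now also a special case of
results on matrices of bounded factorization norm \cite{Tom,GH} and on
one-based theories \cite{CS2}. We use the strategy of Goh and Hatami
\cite{GH}, which is to find disjoint bicliques carrying a constant fraction of
the edges. Their general theorem needs a potential function and an induction.
For set-defined graphs it is enough to hash each integer to one random bit,
as in the usual randomized test for equality.

\part{Regularity by marking leaves}

\section{Passing to $2$-covered classes and to equipartitions}\label{sec:cov}

In this section we prove the two lemmas that lead from (i) to (ii) and (iii).
The constructions are those of \cite{JNOS}. The counting is shorter if
niceness is required part by part.

\begin{definition}
For a part $A$ of a vertex partition of an $n$-vertex graph, let $X(A)$ be
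the union of the parts $A'$ such that $(A,A')$ is non-homogeneous. The
partition is \emph{locally $\epsilon$-nice} if $|X(A)|<\epsilon n$ for every
part $A$.
\end{definition}

Such a partition is $\epsilon$-nice, as $\sum_A|A|\,|X(A)|<\epsilon n^2$.
Note also that a homogeneous pair remains homogeneous when its two sets are
replaced by subsets.

\begin{lemma}\label{lem:cov}
Let $\Cc$ be $2$-covered by $\Dd$ with magnitude $p$. If every graph in $\Dd$
has a locally $\frac{\epsilon}{p-1}$-nice partition with at most $K$ parts,
then every graph in $\Cc$ has a locally $\epsilon$-nice partition with at most
$pK^{p-1}$ parts.
\end{lemma}

\begin{proof}
Let $G\in\Cc$ have $n$ vertices and cover $V_1,\dots,V_p$, and let
$\mathcal P_{ij}=\mathcal P_{ji}$ be the given partition of $G[V_i\cup V_j]$.
Split each $V_i$ by the common refinement of the $p-1$ partitions
$\mathcal P_{ij}$ with $j\neq i$. This gives at most $pK^{p-1}$ parts.

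Let $A\subseteq V_i$ be a new part, and let $A_j$ be the part of
$\mathcal P_{ij}$ containing it. Any new part $A'$ lies within a part of
$\mathcal P_{ij}$ for some $j\neq i$. If $(A,A')$ is non-homogeneous, it
follows that $A'\subseteq X(A_j)$, the latter set being taken in
$\mathcal P_{ij}$. Hence $|X(A)|\leq\sum_{j\neq i}|X(A_j)|<\epsilon n$.
\end{proof}

\begin{lemma}\label{lem:equi}
A graph with a locally $\frac\epsilon4$-nice partition into at most $K$ parts
has an equipartition into at most $5K/\epsilon$ parts in which at most an
$\epsilon$-fraction of the ordered pairs are non-homogeneous.
\end{lemma}

\begin{proof}
Let $\ell=\lceil4K/\epsilon\rceil\leq5K/\epsilon$. If the graph has
$n\leq\ell$ vertices, use singletons. Otherwise list the vertices part after
part, and cut the list into $\ell$ intervals forming an equipartition. Each
interval has at least $n/(2\ell)$ vertices.

Fewer than $K$ intervals meet more than one old part, and they occur in fewer
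than $2K\ell\leq\epsilon\ell^2/2$ pairs. If two other intervals $I,J$ form a
non-homogeneous pair and $I$ lies in the old part $A$, then $J\subseteq X(A)$.
As $|X(A)|<\epsilon n/4$, each $I$ has fewer than $\epsilon\ell/2$ such
partners $J$. In total, fewer than $\epsilon\ell^2$ pairs are non-homogeneous.
\end{proof}

\section{Regularity for embedded $m$-partite cographs and the classes they
$2$-cover}\label{sec:cog}

In this section we prove Theorem~\ref{thm:JNOS}. All pieces of the tree will
have the following form.

\begin{definition}
A \emph{slice} of a rooted tree is a set $L(a)\setminus L(b)$, where $b$ is a
descendant of $a$. We allow $b=a$, which gives the empty slice.
\end{definition}

\begin{lemma}\label{lem:tree}
If $k\geq1$ leaves of a binary tree are marked, then the set of unmarked
leaves is a disjoint union of $2k-1$ slices.
\end{lemma}

\begin{proof}
Let $a$ be the root and let $b$ be the lowest common ancestor of the marked
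leaves. The slice $L(a)\setminus L(b)$ contains no marked leaf. If $k=1$, then
$b$ is the marked leaf and we are done. Otherwise, the subtrees at the two
children of $b$ contain $k_1,k_2\geq1$ marked leaves, where $k_1+k_2=k$.
Induction on these subtrees gives $1+(2k_1-1)+(2k_2-1)=2k-1$ slices in all.
\end{proof}

\begin{lemma}\label{lem:types}
Let $B$ be a slice of the cotree of an embedded $m$-partite cograph. Then
$N(u)\setminus B$ takes at most $m2^m$ values as $u$ ranges over $B$.
\end{lemma}

\begin{proof}
Write $B=L(a)\setminus L(b)$ and let $u\in B$.

A leaf $w\notin L(a)$ lies to one side of the whole interval $L(a)$, and
$u\wedge w=a\wedge w$. So $N(u)\setminus L(a)$ is determined by $\gamma(u)$.

Likewise, $u$ lies to one side of the whole interval $L(b)$, and
$u\wedge w=u\wedge b$ for all $w\in L(b)$. So $N(u)\cap L(b)$ consists of the
leaves of $L(b)$ whose color belongs to some set $C_u\subseteq[m]$.

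Thus $N(u)\setminus B$ is determined by the pair $(\gamma(u),C_u)$.
\end{proof}

\begin{theorem}[Regularity by marking leaves]\label{thm:main}
Let $q=m2^m$. Every embedded $m$-partite cograph has a locally
$\epsilon$-nice partition with at most $5q/\epsilon$ parts.
\end{theorem}

\begin{proof}
Number the leaves of a binary cotree $1,\dots,n$ from left to right. Let
$t=\lceil\epsilon n/2\rceil$ and mark the multiples of $t$. The number $k$ of
marked leaves satisfies $1\leq k\leq2/\epsilon$. Divide the vertices into
\emph{blocks}: the $k$ marked singletons and the $2k-1$ slices of
Lemma~\ref{lem:tree}. Each of these slices is the union of at most two
intervals without a multiple of $t$, so it has at most $2(t-1)<\epsilon n$
vertices.

Split each block $B$ according to the value of $N(u)\setminus B$. By
Lemma~\ref{lem:types}, and since $q\geq2$, the number of parts is at most
\[
k+(2k-1)q\leq(4q+2)/\epsilon\leq5q/\epsilon.
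\]
Let $A$ and $A'$ be parts of different blocks. All vertices of $A$ have the
same neighbors in $A'$, and all vertices of $A'$ have the same neighbors in
$A$. So $(A,A')$ is homogeneous. Therefore $X(A)$ is empty if $A$ is a marked
singleton, and otherwise is contained in the slice containing $A$. In both
cases $|X(A)|<\epsilon n$.
\end{proof}

\begin{corollary}[Regularity for $2$-covered classes]\label{cor:main}
Let $q=m2^m$, and let $\Cc$ be $2$-covered with magnitude $p$ by a class of
embedded $m$-partite cographs. Then every graph in $\Cc$ has
\begin{enumerate}[\rm(a)]
\item a locally $\epsilon$-nice partition with at most
$p\bigl(5q(p-1)/\epsilon\bigr)^{p-1}$ parts, and
\item an equipartition with at most $5p\bigl(20q(p-1)\bigr)^{p-1}\epsilon^{-p}$
parts in which at most an $\epsilon$-fraction of the pairs are non-homogeneous.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:main} with $\epsilon/(p-1)$ and then
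Lemma~\ref{lem:cov}. For (b), apply (a) with $\epsilon/4$ and then
Lemma~\ref{lem:equi}.
\end{proof}

We have $q\leq m2^{m^2}$, and $5\cdot20^{p-1}\leq2\cdot256^{p-1}$ for
$p\geq2$. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:main} imply all
of Theorem~\ref{thm:JNOS}.

\medskip
It was asked in \cite{JNOS} whether a regularity lemma of this kind holds for
bounded rankwidth. A positive answer follows from \cite{Prz}, and the proof
above gives one with a linear bound. Recall that a graph with at least two
vertices has \emph{rankwidth} at most $r$ \cite{OS} if its vertices are the
leaves of a tree with all degrees $1$ or $3$, such that for each edge of the
tree the adjacency matrix between the leaves on its two sides has rank at most
$r$ over $\mathbb F_2$.

\begin{corollary}\label{cor:rw}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold with $q=4^r$ when
embedded $m$-partite cographs are replaced by graphs of rankwidth at most $r$,
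where $r\geq1$.
\end{corollary}

\begin{proof}
A one-vertex graph is trivial. Otherwise, root the tree at a new node
subdividing an edge, and order the children of each node arbitrarily. In this
binary plane tree, the matrix between any $L(x)$ and its complement has at
most $2^r$ distinct rows and at most $2^r$ distinct columns. For $u$ in a
slice $L(a)\setminus L(b)$, each of the sets $N(u)\setminus L(a)$ and
$N(u)\cap L(b)$ therefore takes at most $2^r$ values. So Lemma~\ref{lem:types}
holds with the bound $4^r$, and the proofs above use the adjacency relation
only through that lemma.
\end{proof}

\section{Set-defined classes: degeneracy by a random coloring}\label{sec:set}

A class is \emph{degenerate} if the subgraphs of its members have bounded
minimum degree, and \emph{weakly sparse} if for some $s$ no member contains
$K_{s,s}$ as a subgraph. It is \emph{set-defined} if its members are
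isomorphic to induced subgraphs of one infinite graph $\mathbf U$ on $\N^k$
whose adjacency is defined by a first-order formula in the language of
equality.

The \emph{pattern} of $(x,y)\in\N^k\times\N^k$ records which of its $2k$
entries are equal. There are at most $(2k)^{2k}$ patterns. As $\mathbf U$ is
invariant under all permutations of $\N$, adjacency in $\mathbf U$ depends
only on the pattern.

\begin{lemma}\label{lem:set}
If an $n$-vertex induced subgraph $G$ of $\mathbf U$ has no subgraph
$K_{s,s}$, then $|E(G)|\leq(4k)^{2k}(s-1)n$.
\end{lemma}

\begin{proof}
Fix a pattern $\pi$, and let $E_\pi$ be the set of ordered edges $(x,y)$ of
$G$ with this pattern. Call an entry of $x$ or $y$ \emph{shared} if it occurs
in both tuples, and \emph{private} otherwise. The positions of the shared
entries depend only on $\pi$.

Color the integers red or blue, uniformly and independently. Keep
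$(x,y)\in E_\pi$ if the private entries of $x$ are red and those of $y$ are
blue. This prescribes the colors of at most $2k$ integers, without conflict.
So for some coloring, the set $F$ of kept pairs has $|F|\geq4^{-k}|E_\pi|$.

The \emph{key} of a pair in $F$ is the list of its shared entries, in order of
position. For a key $z$, let $A_z$ and $B_z$ be the sets of first and second
members of the pairs in $F$ with key $z$. Either member of a pair determines
the key. Hence the sets $A_z$ are pairwise disjoint, and so are the sets $B_z$.

We claim that $A_z$ is completely joined to $B_z$. It suffices to show that if
$(x,y),(x',y')\in F$ have the same key, then $(x,y')$ has pattern $\pi$. The
equalities within $x$ and within $y'$ are the right ones, so consider $x_i$
and $y'_j$. If $x_i$ is shared in $(x,y)$, then $x_i=x'_i$, so $x_i$ and $y'_j$
compare as in $(x',y')$. If $y'_j$ is shared in $(x',y')$, then $y'_j=y_j$, so
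they compare as in $(x,y)$. If both are private, then $x_i$ is red and $y'_j$
is blue, so they differ, as $\pi$ requires.

It follows that $\min(|A_z|,|B_z|)\leq s-1$ for every $z$, and
\[
4^{-k}|E_\pi|\leq\sum_z|A_z|\,|B_z|
\leq(s-1)\sum_z\bigl(|A_z|+|B_z|\bigr)\leq2(s-1)n.
\]
Now sum over the patterns, using $\sum_\pi|E_\pi|=2|E(G)|$.
\end{proof}

\begin{theorem}[\cite{JNOS}]\label{thm:deg}
The degenerate classes are exactly the weakly sparse set-defined classes.
\end{theorem}

\begin{proof}
In a weakly sparse set-defined class, Lemma~\ref{lem:set} bounds the average
degree of every induced subgraph of every member. So the class is degenerate.

For the converse we use the standard labeling, as in \cite{JNOS}. Suppose that
all subgraphs of $G$ have minimum degree at most $d$, where $d\geq1$. Then $G$
contains no $K_{d+1,d+1}$, and its vertices can be numbered so that each has
at most $d$ earlier neighbors. Represent a vertex by $(x_0,\dots,x_d)$, where
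$x_0$ is its number and $x_1,\dots,x_d$ list its earlier neighbors, padded with
copies of $x_0$. Adjacency is then expressed by
$x_0\neq y_0\wedge\bigvee_{i=1}^d(x_0=y_i\vee y_0=x_i)$.
\end{proof}

\section*{Conclusion}

The regularity lemma for embedded $m$-partite cographs needs only two facts:
$k$ marked leaves divide the remaining leaves into $2k-1$ slices, and the
vertices of a slice have few neighborhoods outside it. We have not revisited
the other results of \cite{JNOS}, such as those on order-defined and nowhere
dense classes. Our bound for $2$-covered classes has the same exponent as the
original one, which suggests the following question.

\begin{problem}
Is the exponent $p-1$ of $1/\epsilon$ in Corollary~\ref{cor:main}(a) best
possible?
\end{problem}

\end{document}
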